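# Dual Stiefel–Whitney classes of Spin and Spin$^c$ manifolds in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** From his computation of $ko_*K(\mathbb Z/2,2)$, Davis deduced that some Spin $n$-manifold has $\bar w_{n-2}\neq0$ exactly when $n$ is a power of two and $n\ge 8$. We determine all pairs $(n,k)$ for which some Spin $n$-manifold has $\bar w_{n-k}\ne0$, and likewise for Spin$^c$ manifolds. This gives a closed formula for the largest degree of a nonzero dual Stiefel–Whitney class in every dimension. The proof computes the stable image of $ko_*K(\mathbb Z/2,k)$ and $ku_*K(\mathbb Z/2,k)$ for every $k$.

## 1. Introduction

Manifolds are closed and smooth. Homology and cohomology have $\mathbb F_2$ coefficients, and $\alpha(m)$ is the number of ones in the binary expansion of $m$. Let $S(n)$ be the largest $j$ such that some Spin $n$-manifold has $\bar w_j\ne0$. Define $S^c(n)$ in the same way for Spin$^c$ manifolds.

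### Previous results

Davis and Wilson [DW] studied $S(n)$ in response to a question of Hopkins about immersions. For $m\geq1$ they proved $S(8m+c)\le 8m-\alpha(m)$ when $1\le c\le7$. For $c=0$ they proved the upper bound in Theorem 2 below.

Davis [D1, Theorem 1.1] proved that, for $n>2$, some Spin $n$-manifold has $\bar w_{n-2}\ne0$ if and only if $n$ is a power of two and $n\ge8$.

The best results I know are in Davis's paper [D2] of August 2026:

- For $0\le c\le 7$, $S(8m+c)\ge 8m-2\alpha(m)$, with an improvement by one in certain congruence classes.
- The upper bound is improved by one in some dimensions, including $25$ and $2^e+1$.
- Exact values are stated for $n\le24$, and for $n=2^e+d$ with $e\ge4$ and $d\in\{0,1,4,5,6,7\}$.

The gap between the general upper and lower bounds is unbounded.

### New results

Let $r=(r_0,r_1,\dots)$ be a sequence of nonnegative integers, almost all zero. Its *dimension* is $\sum 2^ir_i$ and its *length* is $\sum r_i$. Call $r$ **Spin$^c$-admissible** if:

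- **(C1)** $r_1$ and $r_2$ are even.
- **(C2)** If $r_0\le1$ and $e$ is the least positive index with $r_e\neq0$, then $r_e,r_{e+1},r_{e+2}$ are even. There is no condition if no such $e$ exists.

Call $r$ **Spin-admissible** if, in addition:

- **(S1)** $r_1$ is divisible by $4$.
- **(S2)** If $r_0\le3$, then $r_3$ is even.

**Theorem 1.** *Let $1\le k\le n$. There is a Spin $n$-manifold with $\bar w_{n-k}\ne0$ if and only if there is a Spin-admissible sequence of dimension $n$ and length $k$. The same holds with Spin$^c$ in place of Spin.*

The case $k=2$ for Spin is Davis's theorem. For $k=3<n$, the Spin dimensions are
$$2^a+1\ \ (a\ge3),\qquad 2^a+2\ \ (a\ge4),\qquad 2^a+2^b\ \ (a\ge3,\ b\ge a+2).$$

**Theorem 2.** *For $m\ge1$,*
$$S(8m+c)=8m-\alpha(m)-\delta(m,c)\qquad(0\le c\le7),$$
$$S^c(4m+c)=4m-\alpha(m)-\delta(m,c)\qquad(0\le c\le3),$$
*where*
$$\delta(m,c)=\begin{cases}
1& c\in\{0,1\},\text{ odd part of } m\equiv1 \pmod 4,\\
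2& c\in\{0,1\},\text{ odd part of } m\equiv3 \pmod 4,\\
1& c\in\{2,3\},\ m\text{ odd},\\
0&\text{otherwise.}
\end{cases}$$

Let $d(n)$ be the least $d$ such that every Spin $n$-manifold immerses in $\mathbb R^d$. Since $d(n)\ge n+S(n)$, Theorem 2 and Cohen's immersion theorem [C] give
$$2n-\alpha(n)-4\le d(n)\le 2n-\alpha(n)\qquad(n\ge8).$$

Theorem 2 agrees with the exact values in [DW, D2] with one exception. Those papers state $S(12)=6$, whereas the correct value is $7$. Section 6 confirms this independently with an explicit manifold.

The proofs do not use the computation in [D1]. They determine the stable image of $ko_*K(\mathbb Z/2,k)$ (Theorem 3), but not the whole groups.

## 2. Reformulation

Spectra are localized at $2$. Put $H=H\mathbb F_2$ and $K_k=K(\mathbb Z/2,k)$. The Steenrod algebra $A$ acts on the right of homology by $\langle y,z\theta\rangle=\langle\theta y,z\rangle$. Put $Q_0=Sq^1$ and $Q_1=Sq^1Sq^2+Sq^2Sq^1$.

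Let $R=\mathbb F_2[x_0,x_1,\dots]$. A monomial has the dimension, length and admissibility of its exponent sequence. Let $R_{n,k}$ be the part of dimension $n$ and length $k$.

The submodule $F(k)=A\iota_k\subset H^*K_k$ has a basis of Milnor elements $Sq(r_1,r_2,\dots)\iota_k$ with $\sum_{i\ge1}r_i\le k$. Identify its dual with $R_{*,k}$, taking the dual basis to be the monomials $x_0^{r_0}x_1^{r_1}\cdots$ of length $k$. Restriction of functionals gives a surjection of right $A$-modules
$$\sigma:\widetilde H_*K_k\longrightarrow R_{*,k}.$$
After setting $x_0=1$, this is stabilization to the dual Steenrod algebra.

Milnor's coproduct formula [M] says that $\sigma$ is multiplicative for the maps $K_k\wedge K_l\to K_{k+l}$. Hence the total square acts on $R$ as the ring map
$$x_0Sq=x_0,\qquad x_iSq=x_i+x_{i-1}\quad(i\ge1).$$

For $E=ko$ or $ku$, let $h:E_*X\to H_*X$ be the Hurewicz map, and put
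$$G^E_{n,k}=\sigma h(\widetilde E_nK_k).$$
Together with $1$, these groups span a subring $G^E\subset R$ containing $x_0$. We have $G^{ko}\subset G^{ku}$.

**Theorem 3.** *The Spin-admissible monomials form a basis of $G^{ko}$. The Spin$^c$-admissible monomials form a basis of $G^{ku}$.*

### Deduction of Theorem 1

This reduction follows [DW]. The orientations $MSpin\to ko$ and $MSpin^c\to ku$ split at $2$ [ABP; St, Chapter XI]. Thus $G^{ko}_{n,k}$ consists of the elements $g=\sigma(b_*[M])$, where $M$ is a Spin $n$-manifold and $b\in H^kM$. The same holds for $ku$ and Spin$^c$.

The Wu relations give $\bar w_{n-k}\,b=\chi(Sq^{n-k})b$. Also, $\chi(Sq^j)$ is the sum of all Milnor basis elements of degree $j$. Therefore
$$\langle\bar w_{n-k}\,b,[M]\rangle=g(1,1,\dots).$$
Theorem 1 now follows from Theorem 3 and Poincaré duality. ∎

### Deduction of Theorem 2

Put $N=8m$ for Spin and $N=4m$ for Spin$^c$. An admissible monomial of dimension $N+c$ has the form $x_0^c\mu$, with $\mu$ of dimension $N$. It corresponds to $\bar w_j$ with $j=N-\operatorname{length}(\mu)$.

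The unique shortest monomial of dimension $N$ is the squarefree one, $\beta$, of length $\alpha(m)$. Those of length $\alpha(m)+1$ arise by splitting one factor $x_i$ of $\beta$ into $x_{i-1}^2$. Let $x_e$ be the factor of $\beta$ with least index.

If $c\ge4$, then $x_0^c\beta$ is admissible. If $c=2$ or $3$, it is admissible exactly when $m$ is even. When $m$ is odd, splitting $x_e$ makes it admissible.

If $c\le1$, then $x_0^c\beta$ violates (C2), and splitting a factor other than $x_e$ leaves $r_e$ odd. Splitting $x_e$ gives an admissible monomial exactly when $x_{e+1}\nmid\beta$. If $x_{e+1}\mid\beta$, replacing $x_ex_{e+1}$ by $x_{e-1}^2x_e^2$ gives an admissible monomial. ∎

### Formulas in $R$

Define ring maps $\Phi,V:R\to R$ by $\Phi x_i=x_{i+1}$, $Vx_{i+1}=x_i$ and $Vx_0=0$. If $f$ has dimension $j$, the formula for the total square gives
$$(x_0^a\Phi f)Sq^j=x_0^af,\qquad (x_0^a\Phi f)Sq^i=0\quad(i>j).\tag{1}$$
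In particular, $\langle p^2,g\rangle=\langle p,Vg\rangle$ for $p\in F(k)$.

Write $\partial_i=\partial/\partial x_i$. Then $fQ_0=x_0\partial_1f$ and $fQ_1=x_0\partial_2f$. On $\ker Q_0=\mathbb F_2[x_0,x_1^2,x_2,\dots]$ we have
$$fSq^2=x_1\partial_2f+x_0^2\partial'f,\qquad \partial'=\partial/\partial(x_1^2).\tag{2}$$
Hurewicz images from $ku$ are killed by $Q_0$ and $Q_1$. Those from $ko$ are also killed by $Sq^2$. Hence
$$G^{ku}\subset\mathbb F_2[x_0,x_1^2,x_2^2,x_3,\dots],\qquad G^{ko}\subset\mathbb F_2[x_0,x_1^4,x_2^2,x_3,\dots].\tag{3}$$
These inclusions are conditions (C1) and (S1).

Finally, $G_2/SO(4)$ is a Spin $8$-manifold with $\bar w_6\ne0$ ([BH]; see [D2, §2.2]). Since $R_{8,2}$ is spanned by $x_2^2$,
$$x_2^2\in G^{ko}.\tag{4}$$

## 3. Standard tools

We use the $E_\infty$ ring maps $ko\to ku\to H$. An $E$-linear map $g:E\wedge X\to E\wedge X'$ induces maps $g_*$ and $g^*$ on mod $2$ homology and cohomology, by extension of scalars. The map $g_*$ commutes with $h$.

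**Boundary maps.** Let $v\in\pi_2ku$ be the Bott class, so that $H=ku/(2,v)$. The boundary maps $H\to\Sigma^3ku/2$ and $ku/2\to\Sigma ku$ lift $Q_1$ and $Q_0$. The boundary map $ku\to\Sigma^2ko$ of the Wood cofibration lifts $Sq^2$. Consequently
$$RQ_0Q_1\subset G^{ku},\qquad G^{ku}Sq^2\subset G^{ko}.\tag{5}$$

**Free classes.** The ring of $ko$-linear self-maps of $H$ is the subalgebra $A(1)$ generated by $Sq^1$ and $Sq^2$. Its dual $\pi_*(H\wedge_{ko}H)$ lies in degrees $0$ through $6$. It is a Frobenius algebra with top class $\omega=Sq^2Sq^2Sq^2$.

**Lemma 4.** *For $z\in\widetilde H_{d+6}K_k$ there is a $ko$-linear map $\phi:\Sigma^dH\to ko\wedge K_k$ such that*
$$\theta\cdot\phi^*p=\langle\theta p,z\rangle\,\omega$$
*for all $p\in\widetilde H^{d+i}K_k$ and $\theta\in A(1)^{6-i}$. Here $\phi^*p\in A(1)^i$. In particular, $R\omega\subset G^{ko}$.*

*Proof.* There is a finite spectrum $A_1$ whose cohomology is free over $A(1)$ on one generator of degree zero [DM]. Then $ko\wedge A_1\simeq H$ as $ko$-modules. The maps in question therefore form the group $ko_d(A_1^\vee\wedge K_k)$, where $\vee$ denotes the Spanier–Whitehead dual.

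The cohomology of $A_1^\vee\wedge K_k$ is $A(1)$-free. So the Adams spectral sequence identifies this group with $\operatorname{Hom}_{A(1)}(\widetilde H^*K_k,\Sigma^dA(1))$. By the Frobenius property, taking the coefficient of $\omega$ identifies the latter with $\widetilde H_{d+6}K_k$. This gives $\phi$. It carries the bottom homotopy class to a class with Hurewicz image $z\omega$. ∎

**Total squares.** For an $E$-module $Y$, put $\Psi_E(Y)=(Y\wedge_EY)^{hC_2}$. If $X$ is a pointed space and $g:X\to Y$ is a stable map, the diagonal gives
$$\Pi(g):X\longrightarrow(\Sigma^\infty X\wedge\Sigma^\infty X)^{hC_2}\longrightarrow\Psi_E(Y).$$
This is natural in $E$ and $Y$. For $E=H$ and $y:X\to\Sigma^mH$, it is Steenrod's total square
$$\Pi(y)=\sum_jSq^jy\otimes t^{m-j}\in\widetilde H^{2m}(X\wedge BC_{2+}),$$
where $t$ generates $H^1BC_2$.

## 4. Only admissible monomials occur

### Condition (S2)

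**Lemma 5.** *Let $X$ be a pointed space, $b\in\widetilde H^dX$ and $\theta\in A(1)$. If $n=d+|\theta|+j>2d+6$, then $Sq^j\theta b$ vanishes on $h(\widetilde{ko}_nX)$.*

*Proof.* Put $m=d+|\theta|$. We may assume $j\le m$. Since $\theta$ is $ko$-linear, the $ko$-linear extension of $\Pi(\theta b)$ factors as
$$ko\wedge X\to\Psi_{ko}(\Sigma^dH)\to\Psi_{ko}(\Sigma^mH)\to\Psi_H(\Sigma^mH).$$
On $\pi_n$, this composite sends $z$ to $\langle Sq^j\theta b,hz\rangle t^{m-j}$. The homotopy of $\Sigma^dH\wedge_{ko}\Sigma^dH$ vanishes above degree $2d+6$, and so does that of its homotopy fixed points. The composite is therefore zero on $\pi_n$. ∎

Suppose that $g\in G^{ko}$ is homogeneous and contains a monomial with $r_0\le3$. After multiplying by a power of $x_0$, we may assume that $r_0=3$ and that $g$ has dimension $8m+3$. There is nothing to prove if $m=0$. By (3),
$$g=x_0^3\Phi f+(\text{monomials with }r_0\ge11),$$
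where $f\in\ker Q_0$ has dimension $4m$. By (1), $gSq^{4m}=x_0^3f$.

Apply Lemma 5 with $\theta=Sq^2Sq^1Sq^2$, $j=4m$ and $d=4m-2$. It gives $f\theta=0$. By (2),
$$f\theta=(x_0\partial_2f)Sq^2=x_0^3\,\partial'\partial_2f,$$
so $\partial'\partial_2f=0$. By (4), the same argument applies to $x_2^2g$. Thus
$$0=\partial'\partial_2(x_1^2f)=\partial_2f.$$
Every monomial of $x_0^3\Phi f$ therefore has $r_3$ even. This proves (S2).

For $r_0\le 2$, this condition expresses the relation $Sq^3v_{4m}=0$ on Spin manifolds of dimension at most $8m+2$, where $v_{4m}$ is the Wu class. That relation is due to Wilson [W] and Landweber–Stong [LS].

### Condition (C2)

For $y\in H^m$, write $Sq_1y=Sq^{m-1}y$.

**Proposition 6.** *Let $k\ge2$, let $b\in\widetilde H^*K_k$ have even degree, and let $s\ge0$. Then the iterate $(Sq_1)^sQ_1b$ vanishes on $h(\widetilde{ku}_*K_k)$.*

For $s=1$, compare Yang's relation $Sq^3v_{4m}=0$ on Spin$^c$ manifolds of dimension at most $8m+1$ [Y]. To treat all $s$, we use a property that is preserved by $Sq_1$.

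Let $P=\mathbb RP^\infty$, and let $\tau:ku\wedge P\to\Sigma H$ be the $ku$-linear extension of $t\in H^1P$. Let $X$ be a finite complex and let $m$ be odd. Call $y\in H^mX$ *liftable* if it factors stably as
$$X_+\longrightarrow\Sigma^{m-1}ku\wedge P\xrightarrow{\ \tau\ }\Sigma^mH.$$

**Lemma 7.** *If $y$ is liftable, so is $Sq_1y$.*

*Proof.* **Step 1: a class of modules.** Let $\Lambda$ be the exterior algebra on $Q_0,Q_1$. Call a bounded-below right $\Lambda$-module $L$ of finite type *good* if it has zero $Q_0$-homology and
$$\operatorname{Ext}_\Lambda^{a,b}(L^*\otimes\widetilde H^*P,\mathbb F_2)=0\quad\text{for }a>0\text{ and }b-a\text{ odd}.$$
Free modules are good, and an extension of good modules is good.

A module is also good if $Q_0$ maps its odd part bijectively onto its even part. Indeed, filtering by degree reduces this to a module with two basis elements, in degrees $2j$ and $2j+1$. By change of rings, the Ext group is then
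$$\operatorname{Ext}_{\Lambda[Q_1]}(\Sigma^{2j}\widetilde H^*P,\mathbb F_2),$$
where $\Lambda[Q_1]$ is the exterior algebra on $Q_1$ alone. The $Q_1$-homology of $\widetilde H^*P$ is spanned by $t^2$. So for $a>0$ this group lies in the even stem $b-a=2j+2+2a$.

**Step 2: an extended square.** The lift of $y$ factors through $\Sigma^{m-1}ku\wedge\mathbb RP^{2l}$ for some $l\geq1$. Put $Z=\Sigma^{1-m}(\mathbb RP^{2l})^\vee$. Dualizing gives a map from $Z$ to the function spectrum $ku^{X_+}$.

The module $H_*Z$ has a basis $u_i,w_i$ for $1\le i\le l$, corresponding to $t^{2i-1},t^{2i}$. The $u_i$ have odd degree, and
$$u_iQ_0=w_i,\qquad u_iQ_1=w_{i+1},\qquad w_iQ_0=w_iQ_1=0,$$
with $w_{l+1}=0$. The class $u_1$ has degree $-m$ and maps to $y$.

Let $D_2Z=(Z\wedge Z)_{hC_2}$. The $E_\infty$ structure of $ku^{X_+}$ gives a $ku$-linear map
$$\rho:ku\wedge D_2Z\longrightarrow ku^{X_+}.$$
Write $q^j$ for the Dyer–Lashof operation of degree $j$. We use the following standard facts [BMMS].

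- $H_*D_2Z$ has a basis consisting of the unordered products of two basis elements of $H_*Z$, together with the classes $q^ja$ for basis elements $a$ and $j>|a|$.
- $q^{|a|}a=a^2$, and $q^ja=0$ for $j<|a|$.
- On $\pi_*H^{X_+}=H^{-*}X$, the operation $q^j$ is $Sq^{-j}$.
- The Nishida relations give $(q^ja)Sq^1=(j-1)q^{j-1}a$ and $(q^ja)Sq^2=\binom{j-2}{2}q^{j-2}a+q^{j-1}(aSq^1)$.

The last two formulas imply
$$(q^ja)Q_1=(j-1)q^{j-3}a+q^{j-2}(aQ_0).$$
Put $c_i=q^{|u_i|+1}u_i$. Then
$$c_iQ_0=u_i^2,\qquad c_iQ_1=w_i^2,\qquad\rho_*c_1=Sq_1y.$$

**Step 3: $H_*D_2Z$ is good.** Let $N$ be the submodule spanned by the products and the $c_i$. For even $j\ge|u_i|+3$, the images of $q^ju_i$ under $1,Q_0,Q_1,Q_0Q_1$ are
$$q^ju_i,\qquad q^{j-1}u_i,\qquad q^{j-3}u_i+q^{j-2}w_i,\qquad q^{j-3}w_i.$$
These form a basis modulo $N$. So $H_*D_2Z/N$ is free.

For $i<j$ we have
$$(u_iu_j)Q_0Q_1=w_{i+1}w_j+w_iw_{j+1}.$$
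These elements are linearly independent: for fixed $i+j$, ordering by $i$ gives a triangular system with nonzero leading terms $w_{i+1}w_j$. Hence the $u_iu_j$ with $i<j$ generate a free submodule $N'\subset N$.

The odd and even parts of $N$ each have dimension $l^2+l$. Thus the odd and even parts of $N/N'$ have equal dimensions. Its even part is spanned by $u_i^2=c_iQ_0$ and $w_iw_j=(u_iw_j)Q_0$. So $Q_0$ maps its odd part bijectively onto its even part. By Step 1, $H_*D_2Z$ is good.

**Step 4: the lift.** Put $a_1=c_1$, so that $a_1Q_1Q_0=0$. Since the $Q_0$-homology vanishes, we may choose $a_{i+1}$ successively with $a_{i+1}Q_0=a_iQ_1$. The induction continues because $a_{i+1}Q_1Q_0=a_iQ_1Q_1=0$. The degrees decrease, so $a_i=0$ for large $i$.

Let $\beta_i\in\widetilde H_iP$ be dual to $t^i$. Then $\beta_{2i}Q_0=\beta_{2i-1}$ and $\beta_{2i}Q_1=\beta_{2i-3}$, with $\beta_{-1}=0$. Both operations kill the odd-degree classes. Therefore
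$$\zeta=\sum_{i\ge1}\bigl(a_i\otimes\beta_{2i-1}+a_iQ_0\otimes\beta_{2i}\bigr)\in H_{2-2m}(D_2Z\wedge P)$$
is killed by $Q_0$ and $Q_1$.

Thus $\zeta$ is a filtration-zero class in an even stem of the Adams spectral sequence for $ku_*(D_2Z\wedge P)$. By Step 3, every possible target of a differential on it is zero. The spectral sequence converges, since $ku\wedge D_2Z\wedge P$ is bounded below with finite homotopy groups. So $\zeta$ is a Hurewicz image.

Applying $\rho\wedge1$ to a preimage gives an element of
$$\pi_{2-2m}(ku^{X_+}\wedge P)=[X_+,\Sigma^{2m-2}ku\wedge P].$$
Composition with $\tau$ extracts the coefficient of $\beta_1$, which is $\rho_*c_1=Sq_1y$. ∎

*Proof of Proposition 6.* Anderson and Hodgkin [AH] showed that $K_k$ is $KU$-acyclic for $k\ge2$. So every element of $\widetilde{ku}_*K_k$ is killed by a power of $v$. It therefore comes from a $v$-power-torsion element $z\in ku_*X$, for some finite subcomplex $X\subset K_k$.

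On $X$, the class $Q_1b$ is liftable, because $Q_1$ lifts to $ku/2=\Sigma^{-1}ku\wedge\mathbb RP^2$. By Lemma 7, $y=(Sq_1)^sQ_1b$ is liftable.

If $|z|=|y|$, pairing a lift of $y$ with $z$ gives a $v$-power-torsion element of $\widetilde{ku}_1P$. Its image under $\tau$ is $\langle y,hz\rangle$. But $v$ is injective on $\widetilde{ku}_{\rm odd}P$, since $ku/v=H\mathbb Z$ and $\widetilde H_{\rm even}(P;\mathbb Z)=0$. Hence $\langle y,hz\rangle=0$. ∎

We now prove (C2). Let $g\in G^{ku}_{n,k}$ contain a monomial $\mu$ with $r_0\le1$ and least positive index $e$. Multiplying by $x_0$ if necessary, assume $r_0=1$. Then $k\ge2$.

Suppose $2^{s+1}\mid n-1$. By (1), the transpose of $(Sq_1)^s$ sends each monomial $x_0\Phi^sf$ of dimension $n$ to $x_0f$, and kills all other monomials of that dimension. The image of $g$ has odd dimension $(n-1)/2^s+1$, and Proposition 6 says that it is killed by $Q_1=x_0\partial_2$. The monomial $\mu$ has the form $x_0\Phi^sf$ whenever $s\le e$. Hence
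$$s\le e\ \text{ and }\ 2^{s+1}\mid n-1\quad\Longrightarrow\quad r_{s+2}\text{ is even}.$$

Since $2^e\mid n-1$, this applies for $0\le s<e$. Together with (C1), it shows that $r_1,\dots,r_{e+1}$ are even. In particular $r_e$ is even, so $2^{e+1}\mid n-1$. Taking $s=e$ shows that $r_{e+2}$ is even.

Thus every monomial of an element of $G^{ku}$ is Spin$^c$-admissible, and every monomial of an element of $G^{ko}$ is Spin-admissible.

## 5. Every admissible monomial occurs

The main construction is an analogue, for $E$-linear maps, of Cartan's divided square in the homology of Eilenberg–Mac Lane spaces.

**Proposition 8.** *Let $E=ko$ or $ku$, let $X$ be a finite pointed complex, and let $g:E\wedge X\to E\wedge K_k$ be $E$-linear. There is an $E$-linear map $\gamma g:E\wedge X\to E\wedge K_k$ such that*
$$(\gamma g)^*(p^2)=(g^*p)^2\qquad\text{for all }p\in F(k).$$

*Proof.* Model $K=K_k$ by a topological abelian group of exponent two. The restriction of $g$ to $X$ factors through $E\wedge W$, for some finite pointed simplicial complex $W$ with a pointed map $i:W\to K$. We suppress $i^*$ from the notation.

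Identify $\Sigma^\infty W$ with the fibre of $\Sigma^\infty W_+\to S^0$. This gives a map $g_0:X\to E\wedge W_+$ with
$$g_0^*p=g^*p,\qquad g_0^*1=0.$$

Let $C=(W\times W)/\Delta$, with the involution exchanging the factors. Let $\kappa:(W\times W)_+\to C$ and $\pi:C\to L=C/C_2$ be the quotient maps. Since $K$ has exponent two, there is a pointed map
$$\mu:L\to K,\qquad \mu\{w,w'\}=i(w)+i(w').$$

The complex $C$ is built from its base point by attaching finitely many free $C_2$-cells. Hence the norm map
$$E\wedge L\simeq(E\wedge C)_{hC_2}\longrightarrow(E\wedge C)^{hC_2}$$
is an equivalence. Its composite with the forgetful map to $E\wedge C$ is the transfer $\mathrm{tr}$. Define
$$\lambda:X\xrightarrow{\Pi(g_0)}(E\wedge(W\times W)_+)^{hC_2}\xrightarrow{\ \kappa\ }(E\wedge C)^{hC_2}\simeq E\wedge L.$$
Let $\gamma g$ be the $E$-linear extension of $(1\wedge\mu)\lambda$. By construction, if $a\in\widetilde H^*C$ and $\kappa^*a=\sum a'\otimes a''$, then
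$$\lambda^*\mathrm{tr}^*a=\sum g_0^*a'\cdot g_0^*a''.\tag{6}$$

We have $\widetilde H^*L=H^*((W\times W)_{hC_2},\Delta_{hC_2})$. We claim that the image of $\mu^*p$ in $H^*((W\times W)_{hC_2})$ is $\mathrm{tr}^*(p\otimes1)$.

Both expressions are natural and commute with Steenrod operations, so it suffices to check this for $W=K$ and $p=\iota_k$. Since $K\times K$ is $(k-1)$-connected, a class in $H^k((K\times K)_{hC_2})$ is determined by its restrictions to $K\times K$ and to $\{(0,0)\}_{hC_2}$. Both classes restrict to $\iota_k\otimes1+1\otimes\iota_k$ and to $0$, respectively. This proves the claim.

The square of a relative class is its product with its absolute image. The projection formula therefore gives
$$(\mu^*p)^2=\mathrm{tr}^*(p\otimes1)\cdot\mu^*p=\mathrm{tr}^*a,\qquad a=(p\otimes1)\cdot\pi^*\mu^*p.$$
Since $p$ is primitive, $\kappa^*a=p^2\otimes1+p\otimes p$. Now (6) and $g_0^*1=0$ give $(\gamma g)^*(p^2)=(g^*p)^2$. ∎

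**Corollary 9.** *Let $f\in R_{n,k}$. Let $M$ be an $E$-oriented manifold of dimension $2^sn$, and let $u\in H^nM$ satisfy $\langle u^{2^s},[M]\rangle=1$. Suppose that an $E$-linear map $g:E\wedge M_+\to E\wedge K_k$ satisfies*
$$g^*p=\langle p,f\rangle u\qquad\text{for all }p\in F(k)\text{ of degree }n.$$
*Then some $f'\in G^E_{2^sn,k}$ has $V^sf'=f$.*

*Proof.* Put $f'=\sigma((\gamma^sg)_*[M])$. It lies in $G^E$ because $[M]$ lifts to $E$-homology. For $p\in F(k)$ of degree $n$,
$$\langle p,V^sf'\rangle=\langle p^{2^s},f'\rangle=\langle(g^*p)^{2^s},[M]\rangle=\langle p,f\rangle.\qquad∎$$

**Lemma 10.**

*(a) Every Spin$^c$-admissible monomial with $r_0\ge2$ is in $G^{ku}$. Every Spin-admissible monomial with $r_0\ge4$ is in $G^{ko}$.*

*(b) If $f\in G^{ku}$ has even dimension, then $\Phi f\in G^{ku}$. If $f\in G^{ko}$ has dimension divisible by four, then $\Phi f\in G^{ko}$.*

*Proof.* (a) For $f$ in the first or second ring in (3), respectively,
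$$(x_1x_2f)Q_0Q_1=x_0^2f,\qquad(x_1^3x_2f)\omega=x_0^4f.$$
The second formula follows by applying $Sq^2$ three times:
$$x_1^3x_2\ \mapsto\ x_1^4+x_0^2x_1x_2\ \mapsto\ x_0^2x_1^2\ \mapsto\ x_0^4.$$
Now use (5) and Lemma 4.

(b) Let $f\in G^E_{n,k}$. For $E=ku$ take $M=(\mathbb CP^2)^{n/2}$, and for $E=ko$ take $M=(\mathbb HP^2)^{n/4}$. Let $u\in H^nM$ be the product of the generators, so $u^2\neq0$. This class lifts to $E^nM$, because $\pi_1ku=0$ and $\pi_3ko=0$.

Compose the resulting map $E\wedge M_+\to\Sigma^nE$ with a map $\Sigma^nE\to E\wedge K_k$ realizing $f$. Corollary 9 gives $f'\in G^E_{2n,k}$ with $Vf'=f$. Thus $f'$ is $\Phi f$ plus monomials divisible by $x_0$. By (3), these extra monomials have $4\mid r_0$ for $ku$, and $8\mid r_0$ for $ko$. They lie in $G^E$ by (a), so $\Phi f\in G^E$. ∎

### Proof of Theorem 3 for $ku$

Admissible monomials with $r_0\ge2$ are covered by Lemma 10(a). A nonconstant admissible monomial with $r_0=0$ is
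$$\Phi^e\bigl(x_0^{r_e}x_1^{r_{e+1}}x_2^{r_{e+2}}\cdots\bigr),$$
with $r_e\ge2$ and $r_e,r_{e+1},r_{e+2}$ even. It lies in $G^{ku}$ by Lemma 10(a) and (b). Multiplication by $x_0$ covers $r_0=1$. With Section 4, this proves the theorem for $ku$. ∎

### Proof of Theorem 3 for $ko$

By (4) and Lemma 10(b), $x_i^2\in G^{ko}$ for every $i\ge2$. Let $\mu\neq1$ be a Spin-admissible monomial. We show that $\mu\in G^{ko}$.

**Case 1: $r_0\ge4$.** This is Lemma 10(a).

**Case 2: $r_0=0$ and $r_1>0$.** Here $4\mid r_1$, and $r_2,r_3$ are even. Write
$$\mu=x_2^{r_2}x_3^{r_3}\,\Phi(x_0^{r_1}f),$$
with $f$ a monomial in $x_3,x_4,\dots$. This lies in $G^{ko}$ by Lemma 10.

**Case 3: $r_0=r_1=0$.** By (C2), $\mu$ is the product of $x_e^2\Phi^ef$ and some squares $x_i^2$ with $i\ge2$. Here $e\ge2$ and $f$ is a monomial in $x_3,x_4,\dots$. By Lemma 10(b), it suffices to prove
$$x_2^2\,\Phi^2f\in G^{ko}.\tag{7}$$
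We may assume $f\ne1$. Let $f$ have dimension $d$, a positive multiple of $8$, and length $k-2$.

The monomial $x_2^{d-2}x_3^2$ lies in $G^{ko}_{4d+8,d}$. Realize it by a Spin manifold $M^{4d+8}$ and a class $b\in H^dM$. Put $u=Sq^2b$. Then
$$\langle u^4,[M]\rangle=\langle Sq^2\iota_d,V^2(x_2^{d-2}x_3^2)\rangle=\langle Sq^2\iota_d,x_0^{d-2}x_1^2\rangle=1.$$

Choose $z\in\widetilde H_{d+6}K_k$ with $\sigma z=x_1x_2f$, and take $\phi:\Sigma^dH\to ko\wedge K_k$ from Lemma 4. We have $(x_1x_2f)Sq^2Sq^2=x_0^2f$, and the degree-two part of $A(1)$ is spanned by $Sq^2$. Hence, for $p\in F(k)$ of degree $d+2$,
$$\phi^*p=\langle p,x_0^2f\rangle\,Sq^2.$$
Let $g$ be the composite of $\phi$ with the $ko$-linear extension $ko\wedge M_+\to\Sigma^dH$ of $b$. Then $g^*p=\langle p,x_0^2f\rangle u$.

Corollary 9, with $s=2$, gives $f'\in G^{ko}$ with $V^2f'=x_0^2f$. Thus $f'$ is $x_2^2\Phi^2f$ plus monomials divisible by $x_0$ or $x_1$. By Section 4 these extra monomials are Spin-admissible. They have $8\mid r_0$, since their dimension is $4d+8$. So they lie in $G^{ko}$ by Cases 1 and 2, which proves (7).

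**Case 4: $r_0=2$.** Write $\mu=x_0^2\nu$, with $\nu\in\mathbb F_2[x_1^4,x_2^2,x_3^2,x_4,\dots]$. Then $x_1^2\nu$ is Spin$^c$-admissible, so it lies in $G^{ku}$. By (2) and (5), $\mu=(x_1^2\nu)Sq^2\in G^{ko}$.

**Case 5: $r_0=1$ or $3$.** The monomial $\mu/x_0$ is either $1$ or is covered by an earlier case. Multiply by $x_0$.

With Section 4, this completes the proof of Theorem 3, and hence of Theorems 1 and 2. ∎

## 6. A Spin 12-manifold with $\bar w_7\ne0$

The following example is independent of the preceding sections. It is a tower of projective bundles of the kind used in [D2] for dimensions $2^e+4$ with $e\ge4$.

Write $L_x$ for the real line bundle with $w_1=x$. Let $B=\mathbb RP^2\times\mathbb RP^2$, with degree-one generators $a,b$. Let
$$N=\mathbb P(3L_a\oplus3L_b)\longrightarrow B,$$
with tautological class $t$. Put $s=a+b$, $p=ab$ and $q=t^2+st$. Let
$$M=\mathbb P(L_0\oplus L_s\oplus L_t\oplus L_{s+t})\longrightarrow N,$$
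with tautological class $u$. Then $\dim M=4+5+3=12$.

The last projective bundle has the relation $u^4+(s^2+q)u^2+sq\,u=0$. Its vertical tangent bundle therefore has total Stiefel–Whitney class
$$D=(1+u)^4+(s^2+q)(1+u)^2+sq(1+u)=1+(s^2+q)+sq.$$
Also $w(N)=C^3$, where
$$C=(1+a)(1+b)(1+t+a)(1+t+b)=(1+s+p)(1+s+p+q)=D+p(p+q).$$
Hence
$$\bar w(M)=C^{-3}D^{-1}=C^{-4}\bigl(1+p(p+q)D^{-1}\bigr).$$

The factor $C^{-4}$ lies in degrees divisible by four. So $\bar w_1=\bar w_2=\bar w_3=0$, and $M$ is Spin. The degree-three part of $D^{-1}$ is $sq$, and $p^2s=0$ because $\dim B=4$. Therefore
$$\bar w_7(M)=p(p+q)sq=ps\,q^2=(a^2b+ab^2)\,t^4.$$
This is nonzero, because $H^*M$ is free over $H^*B$ on the classes $t^iu^j$ with $0\le i\le5$ and $0\le j\le3$. Thus $S(12)\ge7$, as Theorem 2 asserts.
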